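\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem*{tmB}{Theorem on bounded couplings}
\newtheorem*{tmS}{Stenger's theorem}
\newtheorem*{tmP}{Bounded perturbation theorem}
\newtheorem*{tmC}{Core theorem}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\title[The Nakajima--Zwanzig method for unbounded couplings]
{The Nakajima--Zwanzig method for unbounded couplings.
Memory kernels and orthogonal dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

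\begin{document}
\begin{abstract}
The Nakajima--Zwanzig method describes an open quantum system by a
convolution equation whose kernel is built from the exponential of the
projected Liouvillian. This exponential is known to exist when the
coupling to the bath is bounded. We decide the existence problem for the
standard models with unbounded coupling. For oscillators coupled linearly
to a Bose bath, in particular for the Caldeira--Leggett model, the answer
is negative: no extension of the projected Liouvillian generates a
$C_0$-semigroup, and no memory kernel exists on the Schwartz class, even
as a distribution. A kernel does exist on states whose Wigner functions
decay faster than $\exp(-r|x|^\beta)$ for every $r$, provided $\beta$ is
large enough, and we find the critical exponent. It equals $1/3$ for
coupling through the position and $1/2$ for rotating wave coupling. For
couplings with bounded variance in the bath state, which include the
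spin-boson model, the closure of the projected Liouvillian generates a
$C_0$-group.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the basic notions of the theory of open quantum systems. Let
$\cH_S$ and $\cH_B$ be separable Hilbert spaces, describing a system and a
bath, and let
\[
 H=H_S\otimes I+I\otimes H_B+V
\]
be a self-adjoint operator in $\cH_S\otimes\cH_B$. The term $V$ is called
the \emph{coupling}. Denote by $\cX$ the Banach space of trace class
operators in $\cH_S\otimes\cH_B$. The maps $U_tx=e^{-itH}xe^{itH}$ form a
$C_0$-group of isometries of $\cX$, whose generator $L$ is the
\emph{Liouvillian}. In the same way $H_S$ defines a group $S_t$, with
generator $L_S$, on the trace class of $\cH_S$.

Fix a density operator $\rho_B$ in $\cH_B$ commuting with $H_B$. Let $T$
be the partial trace over $\cH_B$ and put $E\rho=\rho\otimes\rho_B$. Since
$TE=I$, the operators $P=ET$ and $Q=I-P$ are complementary projections in
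$\cX$. The family
\[
 \Lambda_t=TU_tE,\qquad t\ge0,
\]
is the \emph{reduced dynamics}. With respect to the decomposition
$\cX=P\cX\dotplus Q\cX$ the Liouvillian is formally an operator matrix
\[
 L=\begin{pmatrix}PLP&PLQ\\ QLP&QLQ\end{pmatrix}
 =\begin{pmatrix}L_{11}&L_{12}\\ L_{21}&L_{22}\end{pmatrix}.
\]
The entry $L_{22}=QL$, with domain $\cD(L)\cap Q\cX$, is the
\emph{projected Liouvillian}, and $e^{tL_{22}}$ is the \emph{orthogonal
dynamics}. Suppose that $V$ has zero mean in the state $\rho_B$. Formal
elimination of the second component gives a closed equation for
$\rho(t)=\Lambda_t\rho(0)$:
\begin{equation}\label{NZ}
 \dot\rho(t)=L_S\rho(t)+\int_0^tK_{t-s}\,\rho(s)\,ds .
\end{equation}
Here $K_t=TL\,e^{tL_{22}}QLE$ is the \emph{memory kernel}.

Equation \eqref{NZ} was obtained by Nakajima \cite{Na} in 1958 and by
Zwanzig \cite{Zw} in 1960. It is commonly treated as an exact consequence
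of the Schr\"odinger equation, and it is a starting point for many
approximations; see \cite[Ch.~9]{BP}. Its derivation presupposes that the
orthogonal dynamics exists. The rigorous theory, which goes back to Davies
\cite{Da}, rests on the following fact.

\begin{tmB}
If $V$ is bounded, then $L_{22}$ generates a $C_0$-group in $Q\cX$.
\end{tmB}

For Bose baths, however, even the simplest couplings are unbounded. The
results on unbounded operators known to us concern projections that have
finite rank or are orthogonal in a Hilbert space. The basic one is the
following \cite{St}.

\begin{tmS}
The compression of a self-adjoint operator to a closed subspace of finite
codimension is self-adjoint.
\end{tmS}

Projections of finite rank in a Banach space can be handled by the
perturbation theorem of Desch and Schappacher \cite{DS}. Widder, Zimmer
and Schilling \cite{WZS} gave a rigorous treatment of Mori's projection
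and pointed out that the existence problem remains for projections of
Zwanzig's type. For classical Hamiltonian systems Givon, Kupferman and
Hald \cite{GKH} constructed weak solutions of the orthogonal dynamics.
They use the fact that a conditional expectation with respect to an
invariant measure is an orthogonal projection in $L^2$.

None of this applies to the best known model of quantum dissipation, an
oscillator coupled linearly to a bath of oscillators \cite{CL}. Here $P$
has infinite rank, it is not orthogonal, and $V$ is unbounded in both
factors. The model has an exact master equation that is local in time
\cite{HPZ}, and the local and convolution forms are usually regarded as
two descriptions of the same dynamics \cite{CK}. One therefore expects
\eqref{NZ} to hold. \emph{The first aim of this paper is to determine on
which states it does.} We show that it fails on the Schwartz class,
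however weak the coupling, and that its validity is governed by a critical
rate of decay in phase space. \emph{The second aim is to decide whether
the orthogonal dynamics exists.} It does not exist for these models, while
it does for the spin-boson model.

The cause of the failure is the following. A state located at a large
distance $|x|$ from the origin of phase space displaces the bath, and
after a short time $t$ it feels a recoil of size $|x|t^k$, where $k=2$ or
$3$. The kernel has to invert a convolution with the resulting phase
factor $e^{iu^k}$, $u=|x|^{1/k}t$. The Laplace transform of this factor
has a zero in the right half-plane, so the inverse grows like
$\exp(c|x|^{1/k}t)$. This resembles the behaviour of weakly hyperbolic
equations that violate the Levi condition, and testing an a priori
estimate on oscillating solutions is the usual method in that theory
\cite{IP}.

\section{Existence of the memory kernel}

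By a \emph{linear model} we mean the following data. The system space is
$\cH_S=L^2(\R^n)$, with positions and momenta $X=(X_1,\dots,X_{2n})$,
$[X_j,X_l]=iJ_{jl}$, and $H_S$ is a real quadratic form in $X$. The bath
space is the symmetric Fock space over a Hilbert space $\mathfrak h$, and
$H_B=d\Gamma(h)$ with $h$ self-adjoint. The field operators are normalized
by $[\varphi(v),\varphi(v')]=i\Im\langle v,v'\rangle$, and
\[
 V=\sum_{j=1}^{2n}X_j\otimes\varphi(v_j),\qquad v_j\in\mathfrak h .
\]
The state $\rho_B$ commutes with $H_B$ and with the number operator, and
\[
 \tr\rho_Be^{i\varphi(v)}=\exp\bigl(-\tfrac12\langle v,\Sigma v\rangle\bigr),
\]
where $\Sigma\ge0$ is bounded and commutes with $h$. This includes the
vacuum and the Gibbs states of finite baths. Since $h$ need not be
positive, it also includes thermal reservoirs in the Araki--Woods
representation. The operator $H$ is essentially self-adjoint on the
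vectors of $\cD(I\otimes H_B)$ that contain finitely many quanta of the
system and the bath, and $e^{itH}$ transforms Weyl operators according to
the linear Heisenberg equations; see \cite{BD}.

The matrix $\nu_{jl}(t)=\Im\langle v_l,e^{ith}v_j\rangle$ is the response
function of the bath. We say that the model has \emph{order} $k$, where
$k\ge2$ is an integer, if
\begin{equation}\label{order}
 \nu(t)=t^{k-2}(\nu_0+o(1))\quad\text{as }t\to+0,\qquad \nu_0\ne0 .
\end{equation}
In the usual situation this condition holds automatically. Indeed, let
$h>0$ and let the vectors $v_j\in\cD(h^{1/2})$ not all vanish. Then
$\nu\in C^1$ and $\dot\nu_{jj}(0)=\|h^{1/2}v_j\|^2$. Hence $k=2$ if
$\nu(0)\ne0$, and $k=3$ otherwise. The Caldeira--Leggett coupling ($n=1$,
$v_2=0$) has order $3$. The rotating wave coupling ($n=1$, $v_2=iv_1$) has
order $2$. The response function does not depend on the temperature.

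We identify a trace class operator $\rho$ in $\cH_S$ with its
characteristic function $\chi(\xi)=\tr\rho\,e^{i\xi\cdot X}$,
$\xi\in\R^{2n}$, which is the Fourier transform of its Wigner function.
The Schwartz space $\cS$ then corresponds to the operators whose matrices
in the Hermite basis decrease rapidly \cite{KKW}.

Let $0<\beta<1$. For $\chi(\xi)=\int e^{ix\cdot\xi}\,d\mu(x)$ put
\[
 \|\chi\|_{r,y}=\int e^{r|x-y|^\beta}\,d|\mu|(x),
 \qquad r\ge0,\quad y\in\R^{2n}.
\]
Let $\cG_0^\beta$ consist of the compactly supported $\chi$ with
$\|\chi\|_{r,0}<\infty$ for all $r$. Its elements supported in a given
closed ball form a Fr\'echet space, and $\cG^\beta_0$ carries the
inductive limit topology. Let $\cG^\beta$ be the Fr\'echet space of all
$\chi$ such that $\theta\chi\in\cG_0^\beta$ for every
$\theta\in\cG_0^\beta$. These are the Gevrey--Beurling classes of index
$1/\beta$; see \cite{Bj}. The space $\cG_0^\beta$ contains cut-off
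functions and is continuously embedded in $\cS$. The space $\cG^\beta$
contains the entire functions, and also every state whose Wigner function
is integrable with all the weights $e^{r|x|^\beta}$.

We write $(A*f)(t)=\int_0^tA_{t-s}f(s)\,ds$. The main result is as follows.

\begin{tm}\label{main}
Consider a linear model of order $k$.
\begin{itemize}
\item[(i)] If $1/k<\beta<1$, there is a strongly continuous family $K_t$,
$t\ge0$, of continuous operators in $\cG^\beta$ such that
$\rho(t)=\Lambda_t\chi$ satisfies \eqref{NZ} for every $\chi\in\cG^\beta$.
\item[(ii)] If $0<\beta<1/k$, then for no $t_0>0$ and no integer $m\ge0$
is there a weakly continuous family of continuous linear maps
$N_t\colon\cG_0^\beta\to\cD'(\R^{2n})$ such that
\begin{equation}\label{left}
 \int_0^tN_{t-s}\Lambda_s\chi\,ds=\frac{t^m}{m!}\,\chi,
 \qquad 0\le t\le t_0,\quad\chi\in\cG_0^\beta .
\end{equation}
\end{itemize}
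In particular, there is no interval $[0,t_0]$ on which \eqref{NZ} holds
for all $\rho(0)\in\cS$ with a weakly continuous family of continuous maps
$K_t\colon\cS\to\cS'$.
\end{tm}

In (i) the operator $\Lambda_t$ is extended to $\cG^\beta$ by formula
\eqref{Lam} below. In (ii) we take $t_0$ so small that $\Lambda_t$
preserves $\cG_0^\beta$. The last assertion follows from (ii): integrating
\eqref{NZ} twice gives \eqref{left} with $m=1$ and
\[
 N_t=I-tL_S-\int_0^t(t-s)K_s\,ds .
\]
Further integrations show that (ii) also excludes kernels that are
distributions of finite order in $t$. The theorem says nothing about the
single value $\beta=1/k$.

The proof needs four lemmas. The first is the well-known solution of the
linear model. The essential step is Lemma~\ref{grow}. Throughout, $c$
denotes positive constants that may change from line to line.

\begin{lem}\label{form}
For a linear model of order $k$ we have
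\begin{equation}\label{Lam}
 (S_t\chi)(\xi)=\chi(e^{tA}\xi),\qquad
 (\Lambda_t\chi)(\xi)=e^{-q_t(\xi)}\chi(G_t\xi).
\end{equation}
The real matrices $G_t$ and the real quadratic forms $q_t$ are of class
$C^2$ in $t\ge0$. They satisfy $G_0=I$, $q_0=\dot q_0=0$ and
\begin{equation}\label{D}
 D_t:=\dot G_t-G_tA=kt^{k-1}(C+o(1))\quad\text{as }t\to+0,\qquad C\ne0.
\end{equation}
\end{lem}

\begin{proof}
Let $\dot X=A^\top X$ be the Heisenberg equation for $H_S$. Denote by
$\varphi(e^{ith}v)$ the column with entries $\varphi(e^{ith}v_j)$. Solving
the Heisenberg equation for the field and substituting the result into the
equation for $X$, we get
\[
 \dot X=A^\top X-J\nu*X+J\varphi(e^{ith}v).
\]
Let $Y$ solve $\dot Y=A^\top Y-J\nu*Y$, $Y_0=I$, and put $G_t=Y_t^\top$.
Since $\nu$ is continuous, $Y\in C^2$. Also $D^\top=-J\nu*Y$, so
\eqref{D} follows from \eqref{order}. Further,
\[
 \xi\cdot X(t)=G_t\xi\cdot X+\varphi(\zeta_t),\qquad
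 \zeta_t=\sum_j\int_0^tw_j(t-s)e^{ish}v_j\,ds,
\]
where $w(t)=J^\top G_t\xi$. This gives \eqref{Lam} with
$q_t=\frac12\langle\zeta_t,\Sigma\zeta_t\rangle$. In this expression
$\zeta_t$ may be replaced by $e^{-ith}\zeta_t$, whose derivative is
$\sum_jw_j(t)e^{-ith}v_j$. Hence
$\dot q_t=\Re\sum_jw_j(t)\langle v_j,\Sigma\zeta_t\rangle$. This function
is of class $C^1$ and vanishes at $t=0$.
\end{proof}

In these variables $L_S=A\xi\cdot\nabla$. Put
$B_t=\dot\Lambda_t-L_S\Lambda_t$, that is,
\begin{equation}\label{B}
 (B_t\chi)(\xi)=e^{-q_t(\xi)}\bigl[p_t(\xi)\chi(G_t\xi)
 +D_t\xi\cdot(\nabla\chi)(G_t\xi)\bigr],
\end{equation}
where $p_t=L_Sq_t-\dot q_t$. This is a strongly continuous family of
operators in $\cG^\beta$, and $B_0=0$. Differentiating $S_{t-s}\Lambda_s$
in $s$, we obtain
\begin{equation}\label{Duh}
 \Lambda=S+S*B .
\end{equation}
Thus inverting the convolution with $\Lambda$ reduces to solving the
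Volterra equation
\begin{equation}\label{Vol}
 f+B*f=g .
\end{equation}

\begin{lem}\label{solv}
Let $1/k<\beta<1$ and $t_0>0$. For $g\in C([0,t_0];\cG^\beta)$, equation
\eqref{Vol} has a unique solution in the same space. It depends
continuously on $g$ and equals $f=\sum_{j\ge0}(-B)^{*j}*g$.

Let $\theta\in\cG_0^\beta$, and let $f^\theta$ be the sum of the same
series with $\theta B_t$ in place of $B_t$. For every $r\ge0$ there are
$r'$ and $c$ such that
\begin{equation}\label{est}
 \|f^\theta(t)\|_{r,y_t}\le c\exp\bigl(c(t^k|y|)^\beta\bigr)
 \sup_{s\le t}\|g(s)\|_{r',y_s}
\end{equation}
for all $t\le t_0$ and $y\in\R^{2n}$, where $y_t=e^{tA^\top}y$.
\end{lem}

\begin{proof}
We use Ovsyannikov's method of a scale of norms \cite{Ov}. The definition
of the norms and the subadditivity of $|x|^\beta$ give
\begin{gather*}
 \|\psi\chi\|_{r,y}\le\|\psi\|_{r,0}\|\chi\|_{r,y},\qquad
 \|\partial_l\chi\|_{r,y}\le(|y|+cd^{-1/\beta})\|\chi\|_{r+d,y}
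 \quad(d>0),\\
 \|\chi(G\,\cdot)\|_{r,y'}\le
 e^{r|G^\top y-y'|^\beta}\|\chi\|_{r\|G\|^\beta,y}.
\end{gather*}
By Lemma~\ref{form}, for $0\le\tau\le t_0$ we have
\[
 \|G_\tau\|\le e^{c_0\tau},\qquad\|D_\tau\|\le c\tau^{k-1},\qquad
 \|G_\tau-e^{\tau A}\|\le c\tau^k .
\]
Put $r'=(r+1)e^{c_0t_0}$. For $\varrho\le r'$, $0<d\le1$ and
$s+\tau\le t_0$ it follows that
\[
 \|\theta B_\tau\chi\|_{\varrho,y_{s+\tau}}\le
 c\bigl(1+\tau^{k-1}(|y|+d^{-1/\beta})\bigr)
 e^{c(\tau^k|y|)^\beta}\|\chi\|_{\varrho e^{c_0\tau}+d,\,y_s}.
\]

Apply this inequality $j$ times, with $d=1/j$, to the $j$-th term of the
series for $f^\theta$. The time lags satisfy $\tau_1+\dots+\tau_j\le t$,
so the first index of the norm never exceeds $r'$. Since $k\beta>1$, the
product of the exponential factors is at most $\exp(c(t^k|y|)^\beta)$.
Put $\omega=|y|+j^{1/\beta}$. For every $z>0$ the remaining integral
satisfies
\[
 \int\limits_{\tau_1+\dots+\tau_j\le t}\prod_{l=1}^j
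 c(1+\omega\tau_l^{k-1})\,d\tau
 \le e^{zt}\Bigl(\frac cz+\frac{c\,(k-1)!\,\omega}{z^k}\Bigr)^j .
\]
Take $z=c_1\omega^{1/k}$ with $c_1$ large. The right-hand side is then at
most
\[
 2^{-j}\exp\bigl(c_1t|y|^{1/k}+c_1t_0\,j^{1/(k\beta)}\bigr).
\]
These numbers are summable in $j$, and
$t|y|^{1/k}\le1+(t^k|y|)^\beta$. This proves \eqref{est}.

The values of $B^{*j}*g$ in a ball $|\xi|\le R$ do not change if $B$ and
$g$ are multiplied by a function $\theta$ equal to $1$ near the ball
$|\xi|\le Re^{c_0t_0}$. Hence the same bounds with $y=0$ show that the
series for $f$ converges in $C([0,t_0];\cG^\beta)$ and depends
continuously on $g$. If $f+B*f=0$, they give $f=(-B)^{*j}*f\to0$.
\end{proof}

\begin{lem}\label{zero}
For every integer $k\ge2$ the function
\[
 \Phi(z)=\int_0^\infty e^{-zu+iu^k}\,du
\]
has a zero in the half-plane $\Re z>0$.
\end{lem}

\begin{proof}
Rotating the ray of integration through the angle $\pi/(2k)$ shows that
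$\Phi$ extends to an entire function. By van der Corput's lemma
\cite[Ch.~VIII]{Ste}, the integrals $\int_0^Re^{i(u^k-yu)}du$ are bounded
uniformly in $R>0$ and $y\in\R$. Integrating by parts, we see that $\Phi$
is bounded for $\Re z\ge0$. The inequality $|e^{iu^k}-1|\le u^k$ gives
\begin{equation}\label{real}
 x\Phi(x)=1+O(x^{-k}),\qquad x\to+\infty .
\end{equation}
The same argument on the rotated ray gives $|y\Phi(iy)|=1+O(|y|^{-k})$ as
$y\to-\infty$. For $y>0$ the phase $u^k-yu$ has one nondegenerate
stationary point on the half-line, and the method of stationary phase
gives
\[
 |y\Phi(iy)|\sim c\,y^{k/(2k-2)},\qquad y\to+\infty .
\]
Thus, for large $y_0$, the function $\log|y\Phi(iy)|$ is integrable on
$(-\infty,y_0)$ and exceeds $1$ on $(y_0,\infty)$.

Suppose that $\Phi$ has no zeros for $\Re z>0$. Since $\Phi$ is analytic
across the imaginary axis, its inner factor is $e^{-az}$ with $a\ge0$, up
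to a constant \cite[Ch.~II]{Ga}. By \eqref{real}, $a=0$. So $\log|\Phi|$
is the Poisson integral of its boundary values. The same is true of
$\log|z|$. Therefore
\[
 x\log|x\Phi(x)|=\frac1\pi\int_{-\infty}^\infty
 \frac{x^2}{x^2+y^2}\log|y\Phi(iy)|\,dy .
\]
As $x\to+\infty$, the left-hand side tends to $0$ by \eqref{real}, while
the right-hand side tends to $+\infty$. This is a contradiction.
\end{proof}

Below $\langle f,\psi\rangle=\int f\psi\,d\xi$.

\begin{lem}\label{grow}
Let $1/k<\beta<1$ and $t_0>0$. There exist $t_1\in(0,t_0]$, $\gamma_1>0$,
$\ell\in\R^{2n}$, a ball $\mathcal B$, and functions
$\alpha\in\cG_0^\beta$, $b\in C_0^\infty(0,1)$ with the following
properties. For $\la\ge1$ put
\[
 g_\la(t)=b(\la t)\,S_t\bigl(\alpha(\xi)e^{i\la^k\ell\cdot\xi}\bigr),
 \qquad 0\le t\le t_1,
\]
and let $f_\la$ solve \eqref{Vol} with $g=g_\la$.
\begin{itemize}
\item[(i)] The supports of $f_\la(t)$ lie in $\mathcal B$. This remains
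true if $g_\la$ is replaced by any of its derivatives in $t$.
\item[(ii)] For every $N$ and all sufficiently large $\la$ there are
$t\le t_1$ and $\psi\in C_0^\infty(\mathcal B)$ such that
$\|\psi\|_{C^N}=1$ and $|\langle f_\la(t),\psi\rangle|\ge e^{\gamma_1\la}$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1. The model equation.}
Put $\varkappa(u)=iku^{k-1}e^{iu^k}$. Then
\[
 1+\int_0^\infty e^{-zu}\varkappa(u)\,du=z\Phi(z).
\]
Let $z_0$ be a zero given by Lemma~\ref{zero}. Choose
$\gamma\in(0,\Re z_0)$ so that $\Phi$ has no zeros on the line
$\Re z=\gamma$. For a function $a(\sigma)$, $\sigma\ge0$, whose values are
bounded continuous functions of $\xi$, put
\[
 |a|_\gamma=\int_0^\infty e^{-\gamma\sigma}\|a(\sigma)\|_\infty\,d\sigma .
\]
By Wiener's lemma, the operator $I+\varkappa*{}$ has an inverse
$I+\varkappa_1*{}$ on the whole line, with
$e^{-\gamma u}\varkappa_1\in L^1(\R)$. Hence, whenever
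$|a|_\gamma<\infty$,
\begin{equation}\label{model}
 |a|_\gamma\le c_*|a+\varkappa*a|_\gamma,\qquad
 \int_0^\infty e^{-z_0\sigma}(a+\varkappa*a)(\sigma)\,d\sigma=0 .
\end{equation}

Fix $b$ with $\int e^{-z_0\sigma}b(\sigma)\,d\sigma=1$. Fix vectors $\ell$
and $\xi_0$ with $\ell\cdot C\xi_0=1$, where $C$ is the matrix in
\eqref{D}. Let $\alpha$ be supported in the ball $|\xi-\xi_0|\le\delta$,
where $\delta\le1$, and let $\|\alpha\|_\infty=1$. The remaining
parameters will be chosen in this order: a small $\ve>0$, then $\delta$,
then $t_1$, and finally a large $\la$.

\emph{Step 2. Supports.}
For $0\le s\le t\le t_1$ put
\[
 \tau=t-s,\qquad M=e^{sA}G_\tau e^{-tA},\qquad\eta=e^{-tA}\xi .
\]
Then $\dot M:=\partial_tM=e^{sA}D_\tau e^{-tA}$, and \eqref{B} becomes
\begin{equation}\label{int}
 (S_{-t}B_\tau S_s\chi)(\xi)=e^{-q_\tau(\eta)}
 \bigl[p_\tau(\eta)\chi(M\xi)+\dot M\xi\cdot(\nabla\chi)(M\xi)\bigr].
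\end{equation}
By \eqref{D},
\begin{equation}\label{M}
 \dot M=k\tau^{k-1}(C+o(1)),\qquad M-I=\tau^k(C+o(1)),
\end{equation}
uniformly in $s$ and $t$ as $t_1\to0$.

The operator \eqref{int} moves supports by $M^{-1}$. A product of any
number of such matrices, with total time lag at most $t_1$, differs from
$I$ in norm by at most $\exp(ct_1^k)-1$. So for small $t_1$ all terms of
the series for $S_{-t}f_\la(t)$, and the integrands defining them, are
supported in the ball $|\xi-\xi_0|\le2\delta$. The argument is the same
for the derivatives of $g_\la$. This proves (i), with any ball
$\mathcal B$ containing the sets $e^{-tA}\{|\xi-\xi_0|\le3\}$, $t\le t_0$.
It also shows that $f_\la=f_\la^\theta$ for a fixed $\theta$ equal to $1$
on $\mathcal B$.

\emph{Step 3. The gradient of the amplitude.}
Define $a(\sigma,\xi)$ for $0\le\sigma\le\sigma_1:=\la t_1$ by
\[
 f_\la(t)=S_t\bigl(a(\la t,\xi)e^{i\la^k\ell\cdot\xi}\bigr).
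\]
Apply \eqref{est} with $y=\la^k\ell$. The norms $\|g_\la(s)\|_{r',y_s}$
are bounded uniformly in $\la$, so
\[
 \|a(\sigma)\|_{1,0}\le c_\alpha\exp(c\sigma_1^{k\beta}),
\]
with constants independent of $\la$ and $t_1$. Put $R=c_2\sigma_1^k$,
where $c_2^\beta=2c$. Split $a(\sigma)=a_-+a_+$ into the parts with
frequencies $|x|\le R$ and $|x|>R$. For large $\la$,
\[
 R\|a_+\|_\infty+\|\nabla a_+\|_\infty
 \le2Re^{-R^\beta}\|a(\sigma)\|_{1,0}\le1 .
\]
Bernstein's inequality gives $\|\nabla a_-\|_\infty\le R\|a_-\|_\infty$.
Consequently
\begin{equation}\label{grad}
 \|\nabla a(\sigma)\|_\infty\le c_2t_1^k\la^k\|a(\sigma)\|_\infty+1 .
\end{equation}

\emph{Step 4. Comparison with the model equation.}
Put $\sigma=\la t$ and $u=\la\tau$. By \eqref{int}, equation \eqref{Vol}
reads
\begin{multline*}
 a(\sigma,\xi)+\int_0^\sigma e^{-q_\tau(\eta)+i\la^k\ell\cdot(M-I)\xi}
 \Bigl[\bigl(\la^{-1}p_\tau(\eta)+i\la^{k-1}\ell\cdot\dot M\xi\bigr)
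 a(\sigma-u,M\xi)\\
 +\la^{-1}\dot M\xi\cdot(\nabla a)(\sigma-u,M\xi)\Bigr]du
 =b(\sigma)\alpha(\xi).
\end{multline*}
Only the points with $|\xi-\xi_0|\le2\delta$ need be considered. If
$\delta$ and $t_1$ are small and $\la$ is large, then at these points
\eqref{M} gives
\begin{gather*}
 |\la^k\ell\cdot(M-I)\xi-u^k|\le\ve u^k,\qquad
 |\la^{k-1}\ell\cdot\dot M\xi-ku^{k-1}|\le\ve u^{k-1},\\
 |M\xi-\xi|\le c\la^{-k}u^k,\qquad
 \la^{-1}|\dot M\xi|\le c\la^{-k}u^{k-1},
\end{gather*}
and we also have $|q_\tau(\eta)|+\la^{-1}|p_\tau(\eta)|\le\ve$. We may
assume that $c_2t_1^k\le\ve$. Use \eqref{grad} to estimate the term with
$\nabla a$ and the difference $a(\sigma-u,M\xi)-a(\sigma-u,\xi)$. It
follows that the function
\[
 e=a+\varkappa*a-b\alpha
\]
satisfies, for $\sigma\le\sigma_1$,
\begin{equation}\label{err}
 \|e(\sigma)\|_\infty\le c\int_0^\sigma(1+u)^{2k}
 \bigl(\ve\|a(\sigma-u)\|_\infty+\la^{-k}\bigr)\,du .
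\end{equation}
Here $c$ does not depend on $\ve$, $\delta$, $t_1$ or $\la$.

\emph{Step 5. Growth.}
Suppose that
\begin{equation}\label{contr}
 \max_{\sigma\le\sigma_1}\|a(\sigma)\|_\infty\le e^{\gamma\sigma_1/2}
\end{equation}
along a sequence $\la\to\infty$. Extend $a$ by zero to $\sigma>\sigma_1$,
and define $e$ on the whole half-line by the same formula. For
$\sigma>\sigma_1$ we have
$\|e(\sigma)\|_\infty\le\sigma^ke^{\gamma\sigma_1/2}$, so this part
contributes $o(1)$ to $|e|_\gamma$. Together with \eqref{err} this gives
\[
 |e|_\gamma\le c_3\ve|a|_\gamma+o(1),
\]
where $c_3$ does not depend on $\ve$. Let $c_*c_3\ve\le1/2$. The first
relation in \eqref{model} then yields
$|a|_\gamma\le2c_*|b|_\gamma+o(1)$. The second relation says that
$\alpha=-\int_0^\infty e^{-z_0\sigma}e(\sigma)\,d\sigma$. Hence
\[
 1=\|\alpha\|_\infty\le|e|_\gamma\le2c_*c_3\ve|b|_\gamma+o(1),
\]
which is false if $\ve$ was chosen small enough.

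Thus \eqref{contr} fails for all large $\la$, and for some $t\le t_1$ we
have $\|f_\la(t)\|_\infty>e^{\gamma t_1\la/2}$. At this time
\eqref{grad} gives
$\|\nabla f_\la(t)\|_\infty\le c\la^k\|f_\la(t)\|_\infty$. Let $\psi\ge0$
be a standard bump function of radius $(2c\la^k)^{-1}$, centred at a
maximum point of $|f_\la(t)|$ and normalized in $C^N$. Then
\[
 |\langle f_\la(t),\psi\rangle|\ge\frac12\|f_\la(t)\|_\infty\int\psi\,d\xi
 \ge c_N\la^{-k(N+2n)}e^{\gamma t_1\la/2}.
\]
This proves (ii) with $\gamma_1=\gamma t_1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\beta>1/k$. Since $G_t$ and $q_t$ are of class $C^2$, the operators
$W_t=\dot B_t-B_tL_S$ form a strongly continuous family in $\cG^\beta$.
Differentiating $B_sS_{t-s}$ in $s$ and using $B_0=0$, we get $B=W*S$.
By Lemma~\ref{solv}, the equation
\[
 K+B*K=W
\]
defines a strongly continuous family of continuous operators in
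$\cG^\beta$. By \eqref{Duh},
\[
 K*\Lambda+B*(K*\Lambda)=W*\Lambda=W*S+W*S*B=B+B*B .
\]
The uniqueness in Lemma~\ref{solv} gives $K*\Lambda=B$. This is equation
\eqref{NZ}, and (i) is proved.

Now let $\beta<1/k$, and suppose that \eqref{left} holds. Apply
Lemma~\ref{grow} with some exponent $\beta_1\in(1/k,1)$. Note that
$\cG_0^{\beta_1}$ is continuously embedded in $\cG_0^\beta$. Let $F_\la$
solve \eqref{Vol} with right-hand side $g_\la^{(m+1)}$. Since $g_\la$
vanishes near $t=0$, we have $f_\la=(t^m/m!)*F_\la$. By \eqref{Duh},
\begin{equation}\label{LF}
 \Lambda*F_\la=S*g_\la^{(m+1)} .
\end{equation}
All the functions involved are supported in one ball. For $\chi$ and
$\psi$ supported in that ball, the Banach--Steinhaus theorem gives numbers
$r$, $N$ and $c$ such that
\[
 |\langle N_t\chi,\psi\rangle|\le c\|\chi\|_{r,0}\|\psi\|_{C^N},
 \qquad t\le t_1 .
\]
The norm here is taken with the exponent $\beta$. We may therefore change
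the order of integration, and \eqref{left} and \eqref{LF} give
\[
 f_\la=N*S*g_\la^{(m+1)} .
\]
The function $L_S^j(\alpha e^{iy\cdot\xi})$ is the product of
$e^{iy\cdot\xi}$ and a polynomial in $y$ of degree at most $j$ with
coefficients in $\cG_0^{\beta}$. Hence
\[
 |\langle f_\la(t),\psi\rangle|
 \le c\la^{k(m+1)}\exp(c\la^{k\beta})\,\|\psi\|_{C^N}.
\]
Since $k\beta<1$, this contradicts Lemma~\ref{grow}(ii).
\end{proof}

\section{Semigroup properties of the projected Liouvillian}

Two standard facts about generators will be used; see
\cite[Ch.~II, III]{EN}.

\begin{tmP}
If $Z$ generates a $C_0$-semigroup and $F$ is bounded, then $Z+F$
generates a $C_0$-semigroup. If $Z$ generates a $C_0$-group of isometries,
then $Z+F$ generates a $C_0$-group, and
$\|e^{t(Z+F)}\|\le e^{|t|\,\|F\|}$.
\end{tmP}

\begin{tmC}
A dense subspace that lies in the domain of the generator of a
$C_0$-semigroup and is invariant under the semigroup is a core for the
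generator.
\end{tmC}

Write $\rho_B=\sum_j\pi_j|e_j\rangle\langle e_j|$, where $\pi_j>0$ and the
$e_j$ are orthonormal eigenvectors of $H_B$. We call $\psi\in\cD(H_S)$
\emph{admissible} if each vector $\psi\otimes e_j$ lies in
$\cD(H)\cap\cD(V)$, the operator $H$ acts on it as the sum of its three
terms, and
\[
 |\psi|_V^2:=\sum_j\pi_j\|V(\psi\otimes e_j)\|^2<\infty .
\]

\begin{lem}\label{dom}
Let $\psi$ and $\psi'$ be admissible, and let
$\rho=|\psi\rangle\langle\psi'|$. Then $E\rho\in\cD(L)$ and
\begin{equation}\label{F}
 LE\rho=EL_S\rho+F\rho,\qquad
 \|F\rho\|\le|\psi|_V\|\psi'\|+\|\psi\|\,|\psi'|_V .
\end{equation}
In a linear model, $E$ maps $\cS$ continuously into $\cD(L)$ with the
graph norm.
\end{lem}

\begin{proof}
Each operator $|\psi\otimes e_j\rangle\langle\psi'\otimes e_j|$ lies in
$\cD(L)$, and the terms with $H_B$ cancel in its commutator with $H$.
Since $L$ is closed, summation over $j$ gives the equality in \eqref{F}
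with
\[
 F\rho=-i\sum_j\pi_j\bigl(|V(\psi\otimes e_j)\rangle\langle\psi'\otimes e_j|
 -|\psi\otimes e_j\rangle\langle V(\psi'\otimes e_j)|\bigr).
\]
The convergence of this series and the bound in \eqref{F} follow from the
Cauchy--Schwarz inequality.

In a linear model the $e_j$ can be chosen to be eigenvectors of the number
operator, and
$\sum_j\pi_j\|\varphi(v)e_j\|^2=\langle v,\Sigma v\rangle$. So the Hermite
functions $\psi$ are admissible, and $|\psi|_V$ and $\|H_S\psi\|$ grow at
most polynomially with the index. Expanding $\rho\in\cS$ in the Hermite
basis proves the last assertion.
\end{proof}

We first show that an unbounded bath factor in the coupling is not by
itself an obstruction. The argument is of the same kind as in \cite{DS},
but the rank of $P$ may be infinite.

\begin{tm}\label{pos}
Let $H$ be the closure of the sum of its three terms on the algebraic
tensor product $\cD(H_S)\otimes\cD_B$, where the subspace
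$\cD_B\subset\cD(H_B)$ contains all the $e_j$. Suppose that
\[
 |\psi|_V\le v_0\|\psi\|,\qquad\psi\in\cD(H_S).
\]
Then the closure of $L_{22}$ generates a $C_0$-group in $Q\cX$, whose norm
is at most $2e^{2v_0|t|}$.
\end{tm}

The bound on $|\psi|_V$ holds for $V=\sum_jA_j\otimes\varphi(v_j)$, a
finite sum with bounded $A_j$, and any of the bath states of Section~2.
This covers the spin-boson model.

\begin{proof}
By \eqref{F}, $F$ extends to a bounded operator on the trace class of
$\cH_S$, with $\|F\|\le2v_0$. The operators $|\psi\rangle\langle\psi'|$
with $\psi,\psi'\in\cD(H_S)$ span a core for $L_S$. Hence $LE=EL_S+F$ on
$\cD(L_S)$.

The operator $\widetilde L=L-FT$ generates a group of norm at most
$e^{2v_0|t|}$, and $\widetilde LE=EL_S$. Therefore
$e^{t\widetilde L}E=ES_t$, and so $Qe^{t\widetilde L}P=0$. It follows that
the operators $Qe^{t\widetilde L}$ form a $C_0$-group in $Q\cX$ with the
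stated bound. Let $Z$ be its generator. By the core theorem $Q\cD(L)$ is a
core for $Z$, and
\begin{equation}\label{Z}
 ZQx=Q\widetilde Lx,\qquad x\in\cD(L).
\end{equation}
In particular, $Z$ extends $L_{22}$.

Let $\mathcal C$ be the span of the rank one operators built from vectors
in $\cD(H_S)\otimes\cD_B$. This is a core for $L$, so by \eqref{Z} the
space $Q\mathcal C$ is a core for $Z$. For $x\in\mathcal C$ we have
$Tx\in\cD(L_S)$, and hence $Qx=x-ETx\in\cD(L)$. Thus
$Q\mathcal C\subset\cD(L_{22})$, and $Z$ is the closure of $L_{22}$.
\end{proof}

For linear models the conclusion is the opposite one.

\begin{tm}\label{neg}
In a linear model of any order $k$, no extension of $L_{22}$ generates a
$C_0$-semigroup in $Q\cX$. The same is true after an arbitrary bounded
self-adjoint operator is added to $H$.
\end{tm}

\begin{proof}
A bounded change of $H$ changes $L_{22}$ by a bounded operator, so it is
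enough to prove the first assertion. Suppose that an extension $Z$ of
$L_{22}$ is a generator. Take $f_\la$ and $g_\la$ from Lemma~\ref{grow},
and let $F_\la$ solve \eqref{Vol} with right-hand side $\dot g_\la$. Then
$f_\la=1*F_\la$. Put
\[
 x=U*EF_\la,\qquad w=S*\dot g_\la .
\]
By Lemma~\ref{dom}, $x(t)\in\cD(L)$ and $\dot x=Lx+EF_\la$. By
\eqref{LF}, $Tx=w$. Hence $Qx=x-Ew\in\cD(L_{22})$ and
\[
 \frac d{dt}Qx=ZQx+QLEw,\qquad Qx(0)=0 .
\]
It follows that $Qx=e^{tZ}*QLEw$. Every Schwartz seminorm of $w(t)$ is
bounded by a power of $\la$. By Lemma~\ref{dom} we conclude that, for
some $N_1$,
\begin{equation}\label{poly}
 \|x(t)\|\le c\la^{N_1},\qquad t\le t_1 .
\end{equation}

It remains to recover $f_\la$ from $x$. For
$\psi\in C_0^\infty(\mathcal B)$ put
\[
 O=\Bigl(\int\psi(\xi)e^{i\xi\cdot X}d\xi\Bigr)
 \otimes|e_1\rangle\langle e_1| .
\]
The first factor is a Schwartz operator. Hence $O$, $HO$ and $HO^*$ are
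bounded, with norms at most $c\|\psi\|_{C^N}$ for some $N$. Also
$\tr(OEF_\la)=\pi_1\langle F_\la,\psi\rangle$. Multiply the equation for
$x$ by $O$, take the trace and integrate. This gives
\[
 \pi_1\langle f_\la(t),\psi\rangle
 =\tr Ox(t)-i\int_0^t\tr\bigl([H,O]\,x(s)\bigr)\,ds .
\]
By \eqref{poly}, the modulus of the right-hand side is at most
$c\la^{N_1}\|\psi\|_{C^N}$. This contradicts Lemma~\ref{grow}(ii).
\end{proof}

For the simplest model the obstruction can be seen in the point spectrum.
Let the system and the bath each consist of one oscillator, with
annihilation operators $a_1$ and $a_2$. Let $\rho_B$ be the vacuum, and let
\[
 H=\omega(a_1^*a_1+a_2^*a_2)+a_1^*a_2+a_1a_2^* .
\]

\begin{tm}\label{eig}
For this Hamiltonian $L_{22}$ has eigenvalues with arbitrarily large real
parts.
\end{tm}

\begin{proof}
Put $\eta=\cos^2t$. In the basis of number states,
\[
 \Lambda_t|j\rangle\langle j|
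 =\sum_{l=0}^j\binom jl\eta^l(1-\eta)^{j-l}\,|l\rangle\langle l| .
\]
So on a diagonal operator $\sum_j\rho_j|j\rangle\langle j|$ the map
$\Lambda_t$ acts by the substitution $w\mapsto1-\eta+\eta w$ in the
generating function $\sum_j\rho_jw^j$. The functions $(1-w)^s$ are
eigenfunctions of this substitution, a fact familiar from the theory of
discrete stable laws \cite{SH}. For $\Re s>0$ their Taylor coefficients
are absolutely summable. They therefore define trace class operators
$\rho^{(s)}\ne0$ with $\Lambda_t\rho^{(s)}=(\cos^2t)^s\rho^{(s)}$.

For $\Re z>0$ put $x=(z-L)^{-1}E\rho^{(s)}$. Then $x\ne0$ and
\[
 Tx=d_s(z)\rho^{(s)},\qquad
 d_s(z)=\int_0^\infty e^{-zt}(\cos^2t)^s\,dt .
\]
If $d_s(z)=0$, then $x\in\cD(L_{22})$ and
$L_{22}x=Q(zx-E\rho^{(s)})=zx$.

Take $s=1-i\la^2$. By dominated convergence, as $\la\to\infty$,
\[
 \la\,d_s(\la\zeta)=\int_0^\infty e^{-\zeta u}
 \bigl(\cos^2(u/\la)\bigr)^{1-i\la^2}du
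 \longrightarrow\int_0^\infty e^{-\zeta u+iu^2}du
\]
locally uniformly for $\Re\zeta>0$. By Lemma~\ref{zero} the limit has a
zero $z_0$ with $\Re z_0>0$. Hurwitz's theorem now gives eigenvalues
$z=\la(z_0+o(1))$.
\end{proof}

\end{document}
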